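\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Kendall's problem in spherical space without polytopal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hug and Reichenbacher proved that the Crofton cell of an isotropic Poisson
hypersphere tessellation, conditioned on a lower bound for its volume, is close
to a spherical cap outside an event whose probability decays exponentially in
the intensity. We give a short proof. The probabilistic part is a union bound
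over a finite cover. The geometric part, a stability form of the spherical
Urysohn inequality, combines the Blaschke--Santal\'o inequality with one
elementary estimate, applied to a body and to its polar. For a deviation of size
$\varepsilon$ on $\BS^d$, the rate of decay improves from the order
$\varepsilon^{2(d+1)}$ to the optimal order $\varepsilon^2$. The same union bound
covers general size functionals and the typical Poisson--Voronoi cell.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

D.~G.~Kendall predicted that a cell of large area in a stationary and isotropic
Poisson line tessellation is nearly a disc. Kovalenko \cite{Kov} confirmed this.
Hug, Reitzner and Schneider \cite{HRS} treated all dimensions, and Hug and
Schneider \cite{HS07} admitted general notions of size. The Euclidean theory is
presented in \cite[Chap.~12]{HS24}, and hyperbolic space is considered in
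\cite{Herold}. On the sphere, where cells cannot grow indefinitely, one fixes a
lower bound for the size and lets the intensity increase. Hug and Reichenbacher
\cite{HR} posed and solved the problem in this form. The purpose of this paper
is to give a simpler proof of their solution.

To state the results, we fix $d\ge2$ and a point $p$ of the unit sphere
$\BS^d\subset\R^{d+1}$. Let $\sigma_d$ be spherical Lebesgue measure,
$\omega_{d+1}=\sigma_d(\BS^d)$ and $\sigma_d^\circ=\sigma_d/\omega_{d+1}$. We write
$B(x,r)$ for the closed geodesic ball with centre $x$ and radius $r$, and call
it a \emph{cap} if $r\le\pi/2$. A \emph{convex body} is the trace on $\BS^d$ of a
closed convex cone other than a linear subspace. It is \emph{proper} if the cone
contains no line. Let $\cK$ consist of all convex bodies and $\BS^d$ itself. The
\emph{hitting functional} is
\[
\Phi(K)=\sigma_d^\circ\{x\in\BS^d: x^\perp\cap K\ne\emptyset\},\qquad K\in\cK,
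\]
which is $2U_1(K)$ in the notation of \cite{HR}.

Deviation from a cap is measured as in \cite{HR}. Call a point $e$
\emph{admissible} for a convex body $K$ if $e$ is an interior point of $K$ and
$K$ lies in the open hemisphere centred at $e$. The \emph{gnomonic image}
\[
L=\{\langle z,e\rangle^{-1}z-e: z\in K\}\subset e^\perp
\]
is then a Euclidean convex body with the origin $o$ in its interior. Write its
radial function as $\tan\alpha$, where $\alpha$ maps $\BS_e=\BS^d\cap e^\perp$ to
$(0,\pi/2)$. A proper convex body with interior points has exactly one
admissible point for which the centroid of $L$ is $o$; see \cite{GHS} and
\cite[Sec.~2]{BW}. We call this point its \emph{centre}. With this choice of
$e$, put
\[
\Delta_2(K)=\sqrt{\Var(D\circ\alpha)},\qquad
D(s)=\int_0^s\sin^{d-1}t\,\dint t,
\]
where the variance refers to the uniform distribution on $\BS_e$. For
completeness, Lemma~\ref{lem:centre} verifies that $\Delta_2$ is well defined
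and continuous. By $\Delta_2^*$ we denote an arbitrary measurable extension of
$\Delta_2$ to $\cK$. This includes the choice made in \cite{HR}.

\medskip

\textbf{Theorem A.} \emph{Let $C$ be a cap of radius $r\in(0,\pi/2)$. Every
proper convex body $K$ with $\sigma_d(K)\ge\sigma_d(C)$ satisfies}
\[
\Phi(K)\ge\Bigl(1+\frac{\cos^d r}{d}\,\Delta_2(K)^2\Bigr)\Phi(C).
\]

\medskip

This contains \cite[Theorem~A]{HR}. It also contains the explicit version
\cite[Theorem~4.3]{HR}, whose constant is at most
$8\pi^{-2}d^{-1}\sin r\cos^d r$.

Now let $X$ be a Poisson process on $\BS^d$ with intensity measure
$\gamma\sigma_d^\circ$, where $\gamma>0$. The hyperspheres $\BS^d\cap x^\perp$,
$x\in X$, cut the sphere into cells. Almost surely just one of them contains
$p$. This is the \emph{Crofton cell} $Z_0$. The main result is the following.

\medskip

\textbf{Theorem B.} \emph{For $0<a<\omega_{d+1}/2$ and $\varepsilon\in(0,1]$
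there are positive constants $\beta^*=\beta^*(a,d)$ and
$c^*=c^*(a,d,\varepsilon)$ such that, for all $\gamma>0$,}
\[
\BP\bigl(\Delta_2^*(Z_0)\ge\varepsilon\mid\sigma_d(Z_0)\ge a\bigr)
\le c^*\exp(-\beta^*\varepsilon^2\gamma).
\]

\medskip

Since $\varepsilon\le1$, this implies \cite[Theorem~B]{HR}, which has
$\varepsilon^{2(d+1)}$ in place of $\varepsilon^2$. For general size functionals
we obtain the next statement. It contains \cite[Theorem~C and Theorem~6.3]{HR};
see Remark~\ref{rem:general}.

\medskip

\textbf{Theorem C.} \emph{Let $\Sigma:\cK\to[0,\infty)$ be measurable, increasing
under inclusion and rotation invariant. Let $a>0$ be such that $\Sigma(K)\ge a$
for some $K\in\cK$, and put $\tau=\inf\{\Phi(K):\Sigma(K)\ge a\}$. For $s>0$ and
$\theta\in(0,1)$ there is a constant $c=c(d,s,\theta)$ such that, for all
$\gamma>0$,
\[
\BP\bigl(\Phi(Z_0)\ge\tau+s\mid\Sigma(Z_0)\ge a\bigr)\le c\exp(-\theta s\gamma).
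\]
Moreover, $\gamma^{-1}\ln\BP(\Sigma(Z_0)\ge a)\to-\tau$ as $\gamma\to\infty$.}

\medskip

As in \cite{HRS,HS07,HR}, each conditional probability is treated as a quotient,
and the main task is an upper bound for the numerator. In \cite[Secs.~5
and~6]{HR}, a Euclidean theorem on polytopal approximation is carried over to
the sphere, and a bounded number of vertices of $Z_0$ is selected measurably.
One then conditions on the number of hyperspheres, uses general position to
enumerate those which produce the selected vertices, and sums the resulting
series. Lemma~\ref{lem:cover} replaces all of these steps. It rests on finitely
many \emph{deterministic} sets of hyperspheres, one of which must be avoided by
the process if $\Phi(Z_0)$ is large. The vertices of the cell play no role.

This kind of covering is not new. It is the compactness argument behind uniform
laws of large numbers for convex sets \cite{RR,BT}. The closest use known to us
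is Brunel's deviation inequality for the volume missed by a random convex hull
\cite{Brunel}, which follows \cite{KST} and takes a union bound over a net of
convex bodies. Our observation is that, after polarity, a purely qualitative
version gives all that the spherical Kendall problem requires.

On the geometric side, the use of the Blaschke--Santal\'o inequality for the
gnomonic image is due to Gao, Hug and Schneider \cite{GHS}. Keeping a quadratic
remainder in their argument is the idea of \cite{HR}, and Lemma~\ref{lem:tangent}
is a variant of the estimate obtained there (see also \cite[Lemma~5.1]{BW}). Our
variant is linear in both the Euclidean and the spherical volume, and the
comparison radius is free. Linearity removes the need to invert a nonlinear
volume relation. The free radius removes the separate analysis of cells close to
a hemisphere in \cite[Lemma~6.2]{HR}, where the factor $\varepsilon^{2d}$ was
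lost.

Sections~\ref{sec:polar}--\ref{sec:prob} contain the proofs of Theorems A, B
and C. The last two sections are supplements. Section~\ref{sec:sharp} shows that
the exponent $2$ in Theorem~B cannot be lowered, and Section~\ref{sec:voronoi}
recovers the results on Voronoi cells in \cite[Theorems D and E]{HR}.

\section{The Crofton cell as a polar set}\label{sec:polar}

For a nonempty compact set $K\subset\BS^d$, let
\[
h_K(y)=\max_{z\in K}\langle y,z\rangle,\qquad K^*=\{y\in\BS^d:h_K(y)\le0\},
\]
and put $\emptyset^*=\BS^d$. The nonempty compact subsets of $\BS^d$ form a
compact space under the Hausdorff metric $d_H$, and $|h_K-h_M|\le d_H(K,M)$ on
$\BS^d$. If $h_K(y)=0=\langle y,z\rangle$ with $z\in K$, then $h_K(y+tz)>0$ for
$t>0$. So the zeros of $h_K$ lie in the boundary of the convex cone
$\{h_K\le0\}\subset\R^{d+1}$, and therefore
\begin{equation}\label{eq:null}
\sigma_d\{y\in\BS^d:h_K(y)=0\}=0.
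\end{equation}
A set $K\in\cK$ is connected. Hence $x^\perp$ misses $K$ exactly if $h_K(x)<0$ or
$h_K(-x)<0$. These cases exclude each other, so \eqref{eq:null} gives
\begin{equation}\label{eq:polar}
\Phi(K)=1-2\sigma_d^\circ(K^*).
\end{equation}

Let $\mu$ be an absolutely continuous probability measure on the hemisphere
$\{p\}^*$, let $Y$ be a Poisson process with intensity measure $\gamma\mu$, and
put $\Phi_\mu(K)=\mu\{h_K>0\}$. The random set $Y^*$ contains $p$. It contains
$K$ exactly if $Y$ has no point in $\{h_K>0\}$. Thus
\begin{equation}\label{eq:void}
\BP(K\subset Y^*)=\exp(-\gamma\Phi_\mu(K)).
\end{equation}

The Crofton cell is of this form. Replace every $x\in X$ by whichever of $\pm x$
lies in $\{p\}^*$. This yields a Poisson process $Y$ as above, with $\mu$ uniform
on $\{p\}^*$, and $Z_0=Y^*$. If $p\in K\in\cK$, then $K^*\subset\{p\}^*$, and
\eqref{eq:polar} shows that $\Phi_\mu(K)=1-\mu(K^*)=\Phi(K)$.

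\section{A geometric inequality and the stability result}\label{sec:geo}

We write $|\cdot|$ for $d$-dimensional Euclidean volume and $\kappa_d$ for the
volume of the unit ball of $\R^d$. The classical Blaschke--Santal\'o inequality
\cite[Sec.~10.7]{Schneider} says that a convex body $L\subset\R^d$ with interior
points and centroid $o$ satisfies
\begin{equation}\label{eq:BS}
|L|\,|L^\circ|\le\kappa_d^2,\qquad\text{where }
L^\circ=\{y:\langle y,z\rangle\le1\text{ for all }z\in L\}.
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $e$ be admissible for $K$, with $L$ and $\alpha$ as in
Section~\ref{sec:intro}. For every $r\in(0,\pi/2)$,
\[
\frac{\sin^d r\cos r}{d}\Bigl(\frac{|L|}{\kappa_d\tan^d r}-1\Bigr)
\ge\frac{\sigma_d(K)-\sigma_d(B(e,r))}{\omega_d}+\frac12\Var(D\circ\alpha).
\]
\end{lemma}

\begin{proof}
For $t\in(0,\pi/2)$ let $q(t)=(\cos r/\cos t)^{d+1}$. The numbers $q(t)-1$ and
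$D(t)-D(r)$ have the same sign. Since $D'=\sin^{d-1}\le\sin$, we have
\[
|q(t)-1|\ge\Bigl|\frac{\cos r}{\cos t}-1\Bigr|\ge|\cos r-\cos t|\ge|D(t)-D(r)|.
\]
Hence, for $s\in(0,\pi/2)$ on either side of $r$,
\[
\frac{\cos^{d+1}r}{d}\,(\tan^d s-\tan^d r)=\int_r^s q(t)D'(t)\,\dint t
\ge D(s)-D(r)+\frac12\bigl(D(s)-D(r)\bigr)^2.
\]
Put $s=\alpha(u)$ and average over $u\in\BS_e$. By polar coordinates, the means
of $\tan^d\alpha$ and $D\circ\alpha$ are $|L|/\kappa_d$ and
$\sigma_d(K)/\omega_d$, and $D(r)=\sigma_d(B(e,r))/\omega_d$. The mean square
distance of $D\circ\alpha$ from the constant $D(r)$ is at least its variance.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $e$ be the centre of $K$ and $L$ the gnomonic image. We may take $C=B(e,r)$.
Put
\[
\Delta=\Delta_2(K),\qquad V=\frac{|L|}{\kappa_d\tan^d r},\qquad
W=\frac{|L^\circ|}{\kappa_d\cot^d r}.
\]
Since $\sigma_d(K)\ge\sigma_d(C)$ and $\sin^d r\cos r\le1/2$,
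Lemma~\ref{lem:tangent} gives $V\ge1+d\Delta^2$. By \eqref{eq:BS} we have
$VW\le1$, and $\Delta^2\le1/4$ because $0\le D\le1$. Therefore
\[
1-W\ge1-\frac1V\ge\frac{\Delta^2}{1/d+\Delta^2}\ge\Delta^2.
\]
The point $e$ is also admissible for $-K^*$. The gnomonic image of this body is
$-L^\circ$, since $\langle e+y,e+z\rangle=1+\langle y,z\rangle$ for
$y,z\in e^\perp$. Apply Lemma~\ref{lem:tangent} to $-K^*$ with the radius
$\pi/2-r$ of $-C^*$, and drop the variance. This yields
\[
\frac{\sigma_d(C^*)-\sigma_d(K^*)}{\omega_d}\ge\frac{\cos^d r\sin r}{d}\,(1-W)
\ge\frac{\cos^d r\sin r}{d}\,\Delta^2.
\]
By \eqref{eq:polar},
\[
\Phi(K)-\Phi(C)\ge\frac{\cos^d r}{d}\,\Delta^2\cdot
\frac{2\omega_d}{\omega_{d+1}}\sin r.
\]
The last factor is at least
$\frac{2\omega_d}{\omega_{d+1}}\int_0^r\cos^{d-1}t\,\dint t=\Phi(C)$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

In the next lemma, $\mu$ is any absolutely continuous probability measure on
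$\{p\}^*$, and $Y$ is a Poisson process with intensity measure $\gamma\mu$.

\begin{lemma}\label{lem:cover}
For every $\eta>0$ there is an integer $N=N(\mu,\eta)$ such that
\[
\BP(\Phi_\mu(Y^*)\ge t)\le N\exp(-\gamma(t-\eta))
\qquad\text{for all }\gamma>0,\ t\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:null}, for each nonempty compact $K\subset\BS^d$ there is a
$\delta_K>0$ with $\mu\{|h_K|\le\delta_K\}\le\eta$. The open $d_H$-balls with
centres $K$ and radii $\delta_K$ cover a compact space. Choose a finite subcover,
with centres $K_1,\dots,K_N$ and radii $\delta_1,\dots,\delta_N$, and put
$A_i=\{h_{K_i}>\delta_i\}\subset\BS^d$. If $Y^*$ lies in the $i$th ball, then
$|h_{Y^*}-h_{K_i}|<\delta_i$ on $\BS^d$, so
\[
A_i\subset\{h_{Y^*}>0\}\subset A_i\cup\{|h_{K_i}|\le\delta_i\}.
\]
The set in the middle contains no point of $Y$, and its $\mu$-measure is
$\Phi_\mu(Y^*)$. Thus $\Phi_\mu(Y^*)\ge t$ implies that $Y$ misses some $A_i$ with
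$\mu(A_i)\ge t-\eta$. For each such $i$, this has probability
$\exp(-\gamma\mu(A_i))\le\exp(-\gamma(t-\eta))$.
\end{proof}

For the rest of this section $\mu$ is uniform, so that $Y^*=Z_0$ and $N$ depends
only on $d$ and $\eta$.

\begin{proof}[Proof of Theorem B]
Let $C=B(p,r)$ have volume $a$. Then $0<r<\pi/2$ and $\tau=\Phi(C)\in(0,1)$. By
\eqref{eq:void},
\[
\BP(\sigma_d(Z_0)\ge a)\ge\BP(C\subset Z_0)=\exp(-\gamma\tau).
\]
Put $\beta^*=\frac12\min\{d^{-1}\tau\cos^d r,\,1-\tau\}$ and
$\eta=\beta^*\varepsilon^2$. If $\sigma_d(Z_0)\ge a$ and
$\Delta_2^*(Z_0)\ge\varepsilon$, then $\Phi(Z_0)\ge\tau+2\eta$. For proper $Z_0$
this follows from Theorem~A. Otherwise $Z_0$ contains two antipodal points, so
$Z_0^*$ is a null set and $\Phi(Z_0)=1$. Lemma~\ref{lem:cover} now gives
\[
\BP\bigl(\Delta_2^*(Z_0)\ge\varepsilon\mid\sigma_d(Z_0)\ge a\bigr)
\le\frac{N\exp(-\gamma(\tau+\eta))}{\exp(-\gamma\tau)}
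=N\exp(-\beta^*\varepsilon^2\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Any $K\in\cK$ with $\Sigma(K)\ge a$ can be rotated so as to contain $p$. Since
$\Sigma$ is increasing, \eqref{eq:void} then gives
$\BP(\Sigma(Z_0)\ge a)\ge\exp(-\gamma\Phi(K))$. On the other hand,
$\Sigma(Z_0)\ge a$ implies $\Phi(Z_0)\ge\tau$. Taking the supremum over $K$ and
using Lemma~\ref{lem:cover}, we get for every $\eta>0$
\[
\exp(-\gamma\tau)\le\BP(\Sigma(Z_0)\ge a)\le N\exp(-\gamma(\tau-\eta)).
\]
This proves the limit relation. For the conditional estimate, apply
Lemma~\ref{lem:cover} with $t=\tau+s$ and $\eta=(1-\theta)s$, and divide by the
lower bound just obtained.
\end{proof}

\begin{remark}\label{rem:general}
In \cite[Theorem~6.3]{HR} one has $\tau>0$, a deviation functional $\vartheta$
and a stability function $f_a$. By definition of the latter,
$f_a(\varepsilon)>0$, and every convex body with $\Sigma(K)\ge a$ and
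$\vartheta(K)\ge\varepsilon$ satisfies $\Phi(K)\ge(1+f_a(\varepsilon))\tau$. For
the trivial cell we set $\Sigma(\BS^d)=\max\Sigma$ and $\vartheta(\BS^d)=0$, which
does not change $\tau$. Theorem~C with $s=f_a(\varepsilon)\tau$ then gives
\[
\BP\bigl(\vartheta(Z_0)\ge\varepsilon\mid\Sigma(Z_0)\ge a\bigr)
\le c\exp(-\theta f_a(\varepsilon)\tau\gamma)
\]
for each $\theta\in(0,1)$, which is the assertion of that theorem.
\end{remark}

\section{Optimality of the exponent}\label{sec:sharp}

We first supply the facts about the definition of $\Delta_2$ that were announced
in the introduction. The proof is a variant of the minimization argument of
\cite{GHS}.

\begin{lemma}\label{lem:centre}
Every proper convex body $K$ with interior points has a unique centre. On the
class of these bodies, the centre and $\Delta_2$ are continuous.
\end{lemma}

\begin{proof}
Let $\widehat K$ be the cone spanned by $K$, and put
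\[
G_K(v)=\tfrac12\|v\|^2+\int_{\widehat K}\exp(-\langle v,x\rangle)\,\dint x,
\qquad v\in\R^{d+1}.
\]
This function is finite, smooth and strictly convex on the nonempty open convex
cone $\Omega=\{v:\langle v,z\rangle>0\text{ for all }z\in K\}$. If
$\langle v,z\rangle\le0$ for some $z\in K$, then $G_K(v)=\infty$, because
$\widehat K$ contains a solid half-cylinder with direction $z$. Moreover, $G_K$
is coercive, and it is lower semicontinuous by Fatou's lemma. So it has a unique
minimizer $v_K$, which is its only critical point in $\Omega$.

Let $e\in\Omega$ be a unit vector and $L=\{y\in e^\perp:e+y\in\widehat K\}$. The
substitution $x=s(e+y)$ gives
\[
\nabla G_K(te)=te-\frac{(d+1)!}{t^{d+2}}\int_L(e+y)\,\dint y,\qquad t>0.
\]
This vanishes for some $t$ exactly if $L$ has centroid $o$, in which case $e$ is
interior to $K$. Hence $v_K/\|v_K\|$ is the unique centre.

Let $K_n\to K$. The indicator functions of the cones converge off the boundary
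of $\widehat K$. By dominated convergence,
$G_{K_n}(v_{K_n})\le G_{K_n}(v_K)\to G_K(v_K)$. So the sequence $(v_{K_n})$ is
bounded, and by Fatou's lemma each accumulation point minimizes $G_K$. Thus the
centres converge. After rotations tending to the identity they coincide, and
then the radial functions of the gnomonic images converge uniformly. It follows
that $\Delta_2(K_n)\to\Delta_2(K)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For $0<a<\omega_{d+1}/2$ there are $b,\varepsilon_0>0$, depending on $a$ and $d$,
such that for $0<\varepsilon\le\varepsilon_0$,
\[
\liminf_{\gamma\to\infty}\gamma^{-1}
\ln\BP\bigl(\Delta_2^*(Z_0)\ge\varepsilon\mid\sigma_d(Z_0)\ge a\bigr)
\ge-b\varepsilon^2.
\]
\end{proposition}

\begin{proof}
Let $C=B(p,r)$ have volume $a$, and let $\tau=\Phi(C)$. Fix a smooth even function
$g$ on $\BS_p$ with mean $0$ and variance $1$. For small $|t|$, define $\alpha_t$
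by $D\circ\alpha_t=D(r)+tg$. The set $L_t\subset p^\perp$ with radial function
$\tan\alpha_t$ is $o$-symmetric and $C^2$-close to a ball, hence convex with
positive curvature. It is the gnomonic image of a convex body $K_t$ with centre
$p$, volume $a$ and $\Delta_2(K_t)=|t|$. The inverse Gauss map of $L_t$ depends
smoothly on $t$, and hence so does the radial function of $L_t^\circ$. By
\eqref{eq:polar}, $\Phi(K_t)$ is smooth in $t$, and by Theorem~A it is minimal at
$t=0$. So for some $b>0$ and all small $\varepsilon$, the body
$K=K_{2\varepsilon}$ satisfies $\Phi(K)\le\tau+b\varepsilon^2$.

Conditionally on $K\subset Z_0$, the process $Y$ is a homogeneous Poisson process
on $K^*$. Hence $d_H(Y,K^*)\to0$ in probability as $\gamma\to\infty$. Outside any
neighbourhood of $K=K^{**}$, the function $h_{K^*}$ has a positive lower bound,
so also $Z_0=Y^*\to K$ in probability. By Lemma~\ref{lem:centre}, the conditional
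probability of $\Delta_2^*(Z_0)\ge\varepsilon$ tends to $1$. For large $\gamma$,
\eqref{eq:void} therefore gives
\[
\BP\bigl(\Delta_2^*(Z_0)\ge\varepsilon,\ \sigma_d(Z_0)\ge a\bigr)
\ge\tfrac12\exp(-\gamma(\tau+b\varepsilon^2)).
\]
Finally, $\gamma^{-1}\ln\BP(\sigma_d(Z_0)\ge a)\to-\tau$ by Theorems A and C.
\end{proof}

\section{The typical Poisson--Voronoi cell}\label{sec:voronoi}

We use the usual Palm description of the typical cell $Z_V$ of the Voronoi
tessellation generated by $X$: it is the cell of $p$ with respect to
$X\cup\{p\}$. Thus $Z_V=Y^*$, where $Y$ is the image of $X$ under
$x\mapsto(x-p)/\|x-p\|$. For $t\in(0,\pi/2)$ and $u\in\BS_p$, this map sends
$\cos(2t)\,p+\sin(2t)\,u$ to
\[
y(t,u)=\cos(t)\,u-\sin(t)\,p.
\]
So $Y$ is a Poisson process as in Section~\ref{sec:polar}, where in the
coordinates $(t,u)$
\[
\dint\mu=\frac{2}{\omega_{d+1}}\sin^{d-1}(2t)\,\dint t\,\sigma_{d-1}(\dint u).
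\]
For $p\in K\in\cK$, connectedness and \eqref{eq:null} give
$\Phi_\mu(K)=\sigma_d^\circ\{x:(x-p)^\perp\cap K\ne\emptyset\}$. This is the
functional $\widetilde U_p$ of \cite{HR}. Let $r_p(K)$ and $R_p(K)$ be the radii
of the largest ball about $p$ contained in $K$ and of the smallest one containing
$K$. As in \cite{HR}, the geometric estimate below uses only a cap and one point
outside it.

\begin{theorem}\label{thm:voronoi}
Let $a\in(0,\pi/2)$ and $C=B(p,a)$. Then $\Phi_\mu(C)=\sigma_d^\circ(B(p,2a))$, and
there is a constant $\beta=\beta(a,d)>0$ such that the following holds for
$\varepsilon\in(0,1]$.
\begin{enumerate}
\item[\rm(a)] If $C\subset K\in\cK$ and $R_p(K)\ge a+\varepsilon$, then
$\Phi_\mu(K)\ge\Phi_\mu(C)+2\beta\varepsilon^{(d+1)/2}$.
\item[\rm(b)] There is a constant $c=c(a,d,\varepsilon)$ such that, for all
$\gamma>0$,
\[
\BP\bigl(R_p(Z_V)-r_p(Z_V)\ge\varepsilon\mid r_p(Z_V)\ge a\bigr)
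\le c\exp(-\beta\varepsilon^{(d+1)/2}\gamma).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $z=\cos(\rho)\,p+\sin(\rho)\,v$ with $0\le\rho<\pi/2$ and $v\in\BS_p$,
\[
\langle y(t,u),z\rangle>0\quad\Longleftrightarrow\quad
\tan t<\langle u,v\rangle\tan\rho.
\]
In particular, $h_C(y(t,u))>0$ exactly if $t<a$, which gives the value of
$\Phi_\mu(C)$.

For (a), put $\delta=\varepsilon(\pi/2-a)/4$. Then $2\delta\le\varepsilon$, so the
connected set $K$ contains a point $z$ as above with $\rho=a+2\delta<\pi/2$. Since
$(\ln\tan)'\ge2$, we have $\tan(a+\delta)\le\exp(-2\delta)\tan\rho$. Hence
$\{h_K>0\}$ contains, in addition to $\{h_C>0\}$, all $y(t,u)$ with
\[
a<t<a+\delta,\qquad\langle u,v\rangle\ge\exp(-2\delta).
\]
These $u$ form a cap of $\BS_p$ which projects orthogonally onto a
$(d-1)$-dimensional ball of radius $\sqrt{1-\exp(-4\delta)}\ge\sqrt\delta$. For
these $t$, the factor $\sin(2t)$ has a positive lower bound depending only on
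$a$. So the additional set has $\mu$-measure at least a positive constant times
$\delta\cdot\delta^{(d-1)/2}$, which proves (a).

For (b), put $\eta=\beta\varepsilon^{(d+1)/2}$. By \eqref{eq:void}, the
conditioning event has probability $\exp(-\gamma\Phi_\mu(C))$. By (a), the two
events together imply $\Phi_\mu(Z_V)\ge\Phi_\mu(C)+2\eta$. Lemma~\ref{lem:cover}
completes the proof.
\end{proof}

\end{document}
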